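\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[At most fifteen planes pairwise meeting at a point]{A smooth cubic fourfold contains at most fifteen planes pairwise meeting at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

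\begin{document}

\begin{abstract}
We prove that a smooth complex cubic fourfold contains at most $15$ planes any two of which meet in exactly one point, and at most $12$ if every three of them are in general position. Both bounds are attained.

We then solve Coble's problem for these configurations. The Cremona transformations centred at three of the $m$ planes can be iterated indefinitely only if $m\leq10$. Whenever they can, they produce finitely many configurations up to projective equivalence, and a subgroup of finite index of the Weyl group $W_m$ is induced by automorphisms of the blow-up along the planes. For a very general member of a ten-dimensional family with $m=10$, the automorphism group is the congruence subgroup of level two.
\end{abstract}

\maketitle

\section{Introduction}

Families of pairwise incident planes have been studied since Morin \cite{Mor30}, who classified the complete irreducible ones. O'Grady \cite{OG} showed that a finite complete family in $\pr^5$ has at most $20$ members, and a family of $20$ was found in \cite{DGKKW}. Such planes also occur on smooth cubic fourfolds. Dolgachev and Markushevich \cite{DM} obtain ten of them from the Fano model of an Enriques surface, and up to eight appear in the study of Fano fourfolds of large Picard rank \cite{Cas25,Sec26}.

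By a \emph{configuration} we mean a smooth cubic fourfold $Z\subset\pr^5$ together with planes $\Pi_1,\dots,\Pi_m\subset Z$, any two of which meet in exactly one point. It is \emph{in general position} if any three of its planes meet pairwise at distinct points, span $\pr^5$, and the plane through the three points is not contained in $Z$.

How large can $m$ be? The total number of planes in $Z$ is at most $405$ by \cite{DIO}, and $h^{2,2}(Z)=21$ gives $m\leq20$; we know of no better bound in the literature. The corresponding question for K3 surfaces was settled by Nikulin \cite{Nik75}, who lowered the Hodge-theoretic bound for disjoint smooth rational curves from $19$ to $16$. Our first result gives the exact answer.

\begin{thm}\label{main:bound}
Let $\Pi_1,\dots,\Pi_m\subset Z$ be a configuration. Then:
\begin{enumerate}[i.]
\item $m\leq15$, and there are configurations of $15$ planes whose $105$ intersection points are distinct;
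\item if the configuration is in general position, then $m\leq12$, and this bound is attained.
\end{enumerate}
\end{thm}

The extremal case has a rigid combinatorial structure: the fifteen planes are naturally indexed by the edges of the complete graph on six vertices; see Proposition \ref{K6}.

\medskip

Our second question goes back to Coble \cite{Cob19}. Quadratic Cremona transformations and permutations generate a birational action of a Weyl group $W_m$ on sets of $m$ points in $\pr^2$, and $W_m$ is infinite exactly when $m\geq9$. A set is \emph{unnodal} if these transformations can be iterated indefinitely. An unnodal set of $m\geq 9$ points is \emph{Cremona special} if its orbit is finite up to projective equivalence, and the problem is to find all such sets. Over $\C$ the answer is as follows.

\begin{thm*}[Cantat--Dolgachev \cite{CD12}]
The Cremona special sets in $\pr^2$ are the unnodal sets consisting either of the nine base points of a Halphen pencil, or of the ten nodes of a rational sextic.
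\end{thm*}

In higher dimension, Cremona transformations centred at points only give isomorphisms in codimension one between the blow-ups. Planes on a cubic fourfold behave better. By \cite{Sec26}, the quadrics through three planes in general position map $Z$ onto another smooth cubic fourfold, and the two blow-ups are isomorphic. We define unnodal and Cremona special configurations of planes in the same way as for points (Definition \ref{unnodal}), and we solve Coble's problem for them. We denote by $Z_m$ the blow-up of $Z$ along $\Pi_1\cup\dots\cup\Pi_m$.

\begin{thm}\label{main:coble}
Let $m\geq3$.
\begin{enumerate}[i.]
\item An unnodal configuration of $m$ planes exists if and only if $m\leq10$.
\item The Cremona transforms of an unnodal configuration fall into finitely many projective equivalence classes, and a subgroup of finite index of $W_m$ is induced by automorphisms of $Z_m$.
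\end{enumerate}
In particular, the Cremona special configurations are exactly the unnodal configurations of nine or ten planes.
\end{thm}

Thus the numbers nine and ten are the same as in $\pr^2$, but for a different reason. A very general set of points is unnodal for every $m$ and is not special, whereas every unnodal configuration of planes has finite orbit, and there are none beyond ten.

Finally, we compute the automorphism group for ten planes. It is the group of a very general Coble or Enriques surface \cite{Cob19,BP83}.

\begin{thm}\label{main:aut}
There is a ten-dimensional family of configurations of ten planes whose very general member is unnodal and satisfies
$$\Aut(Z_{10})\cong W_{10}(2):=\ker\bigl(W_{10}\to \mathrm O^+_{10}(\F_2)\bigr).$$
Its Cremona transforms lie on exactly $2^{13}\cdot3\cdot17\cdot31$ pairwise non-isomorphic cubic fourfolds.
\end{thm}

Both questions are classical in dimension two; we do not know a printed formulation of their versions for planes.

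\subsection{Strategy of the proofs and plan of the paper}
Section \ref{pre} recalls the period map of cubic fourfolds and contains three lemmas on lattices and codes. In Section \ref{sec:setup} we show that every failure of general position produces a further plane in $Z$.

The upper bounds are proved in Section \ref{sec:even}. We attach to a configuration a binary code of \emph{even sets} of planes, as Nikulin \cite{Nik75} and Beauville \cite{Bea80} do for nodes of surfaces. Their isotropy argument shows that the code has dimension at least $m-11$. A Gauss sum, namely Brown's invariant \cite{Bro72}, improves this to $m-10$, and this last unit is what makes our bounds sharp. The extremal examples are constructed in Section \ref{sec:existence}.

In Section \ref{sec:cremona} we detect even sets by the squaring map $H^2(Z_m,\F_2)\to H^4(Z_m,\F_2)$. They are therefore intrinsic to $Z_m$, and Cremona transformations can be used to shorten them until a contradiction is reached. The automorphisms come from the Torelli theorem, by the method used for Enriques surfaces in \cite{BP83}. Section \ref{final} lists the invariants of the examples.

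\subsection{Related results}
The conditions defining general position are \textbf{G0} and \textbf{G2} of \cite{Sec26}, where the action of $W_m$ is constructed for $m\leq8$ and used to show that $Z_m$ is Fano for a general configuration. A ten-dimensional family of configurations of ten planes is studied in \cite{DM}. Planes on cubic fourfolds are treated by lattice methods in \cite{DIO}.

Theorem \ref{main:bound} is false in characteristic two. The Mathieu group $M_{22}$ permutes $22$ totally isotropic planes of the Hermitian space $\pr^5(\F_4)$ that meet pairwise at a point \cite{JM76}, and these lie on the Fermat cubic.

\section{Preliminaries}\label{pre}

\subsection{Notations}
We work over $\C$. The dual of a lattice $M$ is denoted by $M^*$. A vector $\eta\in M$ is \emph{characteristic} if $x^2\equiv x\cdot\eta\pmod 2$ for all $x\in M$.

We identify $\F_2^m$ with the set of subsets of $\{1,\dots,m\}$, the sum being the symmetric difference. A \emph{code} is a linear subspace of $\F_2^m$, and the \emph{weight} of a word $I$ is its cardinality $|I|$.

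For a smooth cubic fourfold $Z$ we set $L:=H^4(Z,\Z)$. We denote by $\eta\in L$ the square of the hyperplane class, and by $A(Z)\subset L$ the lattice of Hodge classes.

\subsection{Periods of cubic fourfolds}
We use the following known results.

\begin{thm}\label{known}
Let $Z$ be a smooth cubic fourfold.
\begin{enumerate}[i.]
\item \cite[\S2.1]{Has00} We have $L\cong\langle1\rangle^{21}\oplus\langle-1\rangle^{2}$ and $\eta^2=3$. The lattice $\eta^\perp$ is even; equivalently, $\eta$ is characteristic.
\item \cite{Voi86}, \cite[Chapter 6]{Huy23} A Hodge isometry $H^4(Z,\Z)\to H^4(Z',\Z)$ between smooth cubic fourfolds that preserves $\eta$ is induced by a unique projective isomorphism.
\item \cite{Laz10,Loo09} A vector $\omega\in\eta^\perp\otimes\C$ with $\omega^2=0$ and $\omega\cdot\bar\omega<0$ is the period of a smooth cubic fourfold if and only if no $x\in L\cap\omega^\perp$ has $(x^2,x\cdot\eta)=(2,0)$ or $(1,1)$.
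\item \cite{Voi86}, \cite[\S2]{DIO} The planes in $Z$ correspond bijectively to the classes $x\in A(Z)$ with $x^2=3$ and $x\cdot\eta=1$. Two distinct planes have intersection number $0$, $1$ or $-1$ according as they are disjoint, meet in a point, or meet in a line.
\end{enumerate}
\end{thm}

\subsection{Auxiliary results}

\begin{lemma}\label{gauss}
Let $q\colon L/2L\to\Z/4$ be given by $q(x)=x^2$. A subspace $U\subset L/2L$ on which $q$ vanishes has dimension at most $10$.
\end{lemma}
\begin{proof}
For $u\in U$ we have $q(x+u)=q(x)+2\,x\cdot u$. Hence $U\subseteq U^\perp$, so that $\dim U\leq11$. Moreover, the sum of $i^{q}$ over a coset $x+U$ vanishes unless $x\in U^\perp$. Therefore
$$G:=\sum_{x\in L/2L}i^{q(x)}=|U|\sum_{x\in U^\perp/U}i^{q(x)}.$$
If $\dim U=11$, then $U^\perp/U$ has two elements, and $G=2^{11}(1+i^a)$ for some $a$ has non-negative real part. On the other hand, Theorem \ref{known}\emph{i.}\ gives $G=(1+i)^{21}(1-i)^2=2^{11}(-1+i)$.
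\end{proof}

The next lemma is part of the characterisation of the Kummer code in \cite{Nik75}; we include a short proof.

\begin{lemma}\label{kummer}
A five-dimensional code $C\subset\F_2^{16}$ whose non-zero weights belong to $\{8,12,16\}$ contains the word of weight $16$.
\end{lemma}
\begin{proof}
The function $f(I)=16-2|I|$ on $C$ is the sum of the $16$ coordinate characters. Thus $\mu(\chi):=\frac1{32}\sum_{I\in C}\chi(I)f(I)$ is a non-negative integer for every character $\chi$ of $C$.

Assume that there is no word of weight $16$, and let $n$ be the number of words of weight $12$. Then $\mu(1)=(16-8n)/32$, which forces $n=2$. A character taking opposite values on these two words has $\mu(\chi)=\frac12$, which is absurd.
\end{proof}

\begin{lemma}\label{realise}
Let $M$ be a positive definite lattice of rank $r\leq20$, and let $\eta\in M$ be a characteristic vector with $\eta^2=3$. Assume that $M$ has no vector of square $1$ or $2$, and that $M^*/M$ is generated by fewer than $23-r$ elements. Then there is a family of smooth cubic fourfolds with $21-r$ moduli whose very general member satisfies $(A(Z),\eta)\cong(M,\eta)$, and for which the only Hodge isometries of $A(Z)^\perp$ are $\pm1$.
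\end{lemma}
\begin{proof}
Since $\eta$ is characteristic, $\delta(x):=x^2-x\cdot\eta$ defines a quadratic form $M^*/M\to\Q/2\Z$. By van der Blij's formula \cite{vdB59},
$$\sum_{x\in M^*/M}e^{\pi i\delta(x)}=|M^*/M|^{1/2}\,e^{\pi i(r-\eta^2)/4},$$
so $-\delta$ has signature $3-r\equiv(21-r)-2\pmod 8$. An even lattice with prescribed signature and discriminant form exists as soon as this congruence holds and the rank exceeds the minimal number of generators of the discriminant group \cite[Corollary 1.10.2]{Nik80}. Hence there is an even lattice $T$ of signature $(21-r,2)$ with discriminant form $-\delta$.

Gluing $M$ and $T$ along their discriminant groups gives a unimodular lattice $L'$ of signature $(21,2)$, in which $M$ is primitive. For $(x,y)\in L'\subset M^*\oplus T^*$ we have $x^2+y^2\equiv x\cdot\eta\pmod2$, so $\eta$ is characteristic in $L'$. Its orthogonal complement is even, of signature $(20,2)$ and discriminant $3$. Such a lattice is unique \cite[Corollary 1.13.3]{Nik80}, and its gluing with $\Z\eta$ is unique up to sign. Thus $(L',\eta)\cong(L,\eta)$.

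As $T$ has rank at least $3$, the periods in $\pr(T\otimes\C)$ form a non-empty open subset of an irreducible quadric of dimension $21-r$. A very general period is orthogonal to no non-zero vector of $T$, and is an eigenvector of no isometry of $T$ other than $\pm1$. We conclude by Theorem \ref{known}\emph{iii.}
\end{proof}

\section{Setup and general position}\label{sec:setup}

\begin{setup}\label{setup}
Let $\Pi_1,\dots,\Pi_m\subset Z$ be a configuration, and set $p_{ij}:=\Pi_i\cap\Pi_j$. These points are not assumed to be distinct. We write $v_0:=\eta$ and $v_i:=[\Pi_i]$, and we let $M_m\subseteq A(Z)$ be the lattice generated by $v_0,\dots,v_m$.

By Theorem \ref{known} we have $v_k^2=3$ and $v_k\cdot v_l=1$ for $k\neq l$. Thus, for $x=\sum a_kv_k$ and $y=\sum b_kv_k$,
\begin{equation}\label{gram}
x\cdot y=2\sum_{k=0}^ma_kb_k+\Bigl(\sum_{k=0}^m a_k\Bigr)\Bigl(\sum_{k=0}^m b_k\Bigr).
\end{equation}
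In particular, $M_m$ has rank $m+1$ and discriminant $2^m(m+3)$.

When $p_{ij},p_{ik},p_{jk}$ are distinct they are not collinear, since otherwise the three planes would share a line. We denote by $R_{ijk}$ the plane that they span.
\end{setup}

\begin{lemma}\label{triples}
Let $\Pi_1,\Pi_2,\Pi_3\subset Z$ be a configuration.
\begin{enumerate}[i.]
\item If the three planes have a common point, then at least two distinct planes of $Z$ meet each of them in a line.
\item If they are not in general position, then some plane of $Z$ meets $\Pi_1$ in a line.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be a common point. The three planes lie in the tangent hyperplane $D=T_pZ$. In coordinates on $D$ with $p=(1:0:0:0:0)$, the equation of $Z\cap D$ is $x_0f_2+f_3$, where $f_d$ is a form of degree $d$ in $x_1,\dots,x_4$. The planes are the cones over three pairwise skew lines of $\pr^3$, on which $f_2$ and $f_3$ vanish. These lines lie on a unique quadric $Q$, which is smooth, and $f_2$ is a scalar multiple of its equation. Moreover $f_3$ does not vanish on $Q$, because $Z$ contains no quadric threefold.

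The cone over $Q$ therefore meets $Z$ in the cone over a curve of bidegree $(3,3)$. This curve contains three lines of one ruling, so the rest consists of three lines of the other ruling, counted with multiplicity. Hence
$$2\eta-v_1-v_2-v_3=u_1+u_2+u_3,$$
where each $u_k$ is the class of a plane meeting $\Pi_1,\Pi_2,\Pi_3$ in lines. The left-hand side has square $15$, while $(3u_1)^2=27$. Thus the $u_k$ are not all equal, which gives \emph{i.}

For \emph{ii.}, we may now assume that $p_{12},p_{13},p_{23}$ are distinct. If $R_{123}\subset Z$, this is the required plane. It remains to treat three planes contained in a hyperplane $D$. Let $V_i$ be the two-dimensional space of linear forms on $D$ that vanish on $\Pi_i$. We have $V_1\cap V_2=0$, so the ideal of $\Pi_1\cup\Pi_2$ in $D$ is generated by $V_1V_2$, and it has dimension $35-19=16$ in degree three.

Restriction maps $V_1\otimes V_2$ isomorphically onto the space of conics of $\Pi_3$ through $p_{13}$ and $p_{23}$. These conics generate the eight-dimensional space of cubics through the two points, so the cubics on $D$ containing all three planes form a space of dimension $8$. Let $z,z'$ be a basis of $V_3$, and consider the map
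$$(V_1\otimes V_2)^{\oplus2}\ni(B,B')\longmapsto zB+z'B'.$$
It is injective: if $zB+z'B'=0$, then $B$ and $B'$ vanish on $\Pi_3$, hence are zero. By dimension, the equation of $Z\cap D$ has the form $zB+z'B'$.

Two forms of bidegree $(1,1)$ on $\pr^1\times\pr^1$ have a common zero. So there are non-zero $\ell_1\in V_1$ and $\ell_2\in V_2$ with $B,B'\in\ell_1V_2+\ell_2V_1$, and the plane $\{\ell_1=\ell_2=0\}\subset D$ lies in $Z$. It differs from $\Pi_1$, and both lie in the three-space $\{\ell_1=0\}$. Thus they meet in a line.
\end{proof}

The following is essentially contained in \cite[\S3.4]{Sec26}.

\begin{lemma}\label{collinear}
In a configuration in general position, the points $p_{is},p_{js},p_{ks}$ are not collinear for any distinct $i,j,k,s$.
\end{lemma}
\begin{proof}
A line $\ell$ through the three points lies in each of the three hyperplanes spanned by two of $\Pi_i,\Pi_j,\Pi_k$, hence in their intersection $R_{ijk}$. Since $R_{ijk}\not\subset Z$, the curve $R_{ijk}\cap Z$ is the triangle cut by $\Pi_i,\Pi_j,\Pi_k$. So $\ell\subset\Pi_s$ lies in one of these planes, which is impossible.
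\end{proof}

\section{Even sets of planes}\label{sec:even}

In this section we prove the upper bounds of Theorem \ref{main:bound}. We keep the notation of Setup \ref{setup}.

\begin{definition}
For $I\subseteq\{1,\dots,m\}$ set $x_I:=\frac12\sum_{i\in I}(v_i-\eta)$. We say that $I$ is an \emph{even set} if $x_I\in L$. The even sets form a code $C\subseteq\F_2^m$.
\end{definition}

An even set may have odd weight. Formula \eqref{gram} gives
\begin{equation}\label{xI}
x_I^2=\tfrac12|I|(|I|+1),\qquad x_I\cdot\eta=-|I|,\qquad x_I\cdot v_j\in\{0,1\}\ \text{ for } j\geq1.
\end{equation}

\begin{proposition}\label{code}
The code of a configuration has the following properties:
\begin{enumerate}[i.]
\item $\dim C\geq m-10$;
\item every weight is congruent to $0$ or $1$ modulo $4$, and differs from $1$ and $4$;
\item if the configuration is in general position, the weight $5$ does not occur.
\end{enumerate}
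\end{proposition}
\begin{proof}
The code $C$ is the kernel of the linear map $\F_2^m\to L/2L$, $I\mapsto 2x_I$. Since $(2x_I)^2=2|I|(|I|+1)$ is divisible by $4$, the image has dimension at most $10$ by Lemma \ref{gauss}. This is \emph{i.}

Let $I\in C$, so that $x_I\in A(Z)$. As $\eta$ is characteristic, \eqref{xI} shows that $\frac12|I|(|I|+3)$ is even, that is $|I|\equiv0,1\pmod4$. If $|I|=1$, then $-x_I$ has square $1$ and degree $1$. If $I=\{1,2,3,4\}$, then $\frac12(v_1+v_2-v_3-v_4)\in x_I+M_m$ has square $2$ and degree $0$. Both are excluded by Theorem \ref{known}\emph{iii.}, and \emph{ii.}\ follows.

Lastly, let $I=\{1,\dots,5\}$ be even. The class $u:=\frac12(\eta-v_1-v_2-v_3+v_4+v_5)$ lies in $x_I+M_m$ and satisfies $u^2=3$, $u\cdot\eta=1$ and $u\cdot v_i=-1$ for $i=1,2,3$. It is therefore the class of a plane of $Z$ meeting $\Pi_1,\Pi_2,\Pi_3$ in lines. These lines meet pairwise, so the plane contains $p_{12},p_{13},p_{23}$, and the configuration is not in general position.
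\end{proof}

\begin{proposition}\label{upper}
Every configuration has $m\leq15$, and $m\leq12$ if it is in general position.
\end{proposition}
\begin{proof}
By forgetting planes, it is enough to exclude $m=16$ and $m=13$, respectively.

Let $m=16$, so that $\dim C\geq6$. The words of even weight form a subcode $C_0$ of codimension at most one, with non-zero weights in $\{8,12,16\}$. By Lemma \ref{kummer}, $C_0$ contains the word of weight $16$. Then $C$ has no word of odd weight, because its complement would have weight $3$ modulo $4$. Thus $\dim C_0\geq6$, and $C_0$ has a five-dimensional subcode missing the word of weight $16$. This contradicts Lemma \ref{kummer}.

Let now $m=13$, and assume general position. Then $C$ has a three-dimensional subcode whose seven non-zero words have weight at least $8$. Each index belongs to at most four of them, so $56\leq 4\cdot13$, which is false.
\end{proof}

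Label $15$ coordinates by the edges of the complete graph $K_6$. The \emph{cut code} is generated by the six \emph{stars}, that is the sets of five edges through a vertex. It has dimension $5$, and its non-zero words are the six stars, $15$ words of weight $8$ and $10$ words of weight $9$.

\begin{proposition}\label{K6}
If $m=15$, then $C$ is the cut code of $K_6$, up to reordering the planes.
\end{proposition}
\begin{proof}
Adding a zero coordinate and applying Lemma \ref{kummer}, we see that the subcode $C_0$ of words of even weight has dimension at most $4$. Hence $\dim C=5$ and $\dim C_0=4$. Each index lies in at most $8$ words of $C_0$, and the $15$ non-zero words have weight at least $8$. Counting incidences, we get equality in both cases.

It follows that each index lies in exactly half of the $16$ words of odd weight, so their weights add up to $120$. These weights belong to $\{5,9,13\}$, hence at least six of them equal $5$. Choose six words of weight $5$. Any two of them differ by a word of weight $8$, so they share exactly one index.

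Let $r_i$ be the number of chosen words containing $i$. Then $\sum r_i=30$ and $\sum\binom{r_i}2=15$, so $\sum(r_i-2)^2=0$. Thus the indices correspond to the pairs of chosen words, and these words are the stars of $K_6$. They generate $C$ for dimension reasons.
\end{proof}

\section{Existence and a configuration of fifteen planes}\label{sec:existence}

We now reverse the construction, starting from one of the following codes $C\subset\F_2^m$:
\begin{enumerate}[(a)]
\item $3\leq m\leq10$ and $C=0$;
\item $m=12$, and $C$ is generated by $\{1,\dots,8\}$ and $\{5,\dots,12\}$;
\item $m=15$, and $C$ is the cut code of $K_6$.
\end{enumerate}
Let $M_m$ be the abstract lattice with basis $v_0=\eta,v_1,\dots,v_m$ and form \eqref{gram}. Since $x_I+x_J\in x_{I+J}+M_m$, the set
$$M_C:=\bigcup_{I\in C}\,(x_I+M_m)\subset M_m\otimes\Q$$
is a group, containing $M_m$ with index $|C|$.

\begin{proposition}\label{existence}
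In each of the three cases there is a family of configurations with $20-m$ moduli whose very general member has $A(Z)=M_C$. For any configuration with $A(Z)=M_C$:
\begin{enumerate}[i.]
\item in cases {\rm(a)} and {\rm(b)}, the $\Pi_i$ are the only planes of $Z$, and they are in general position;
\item in case {\rm(c)}, $Z$ contains exactly $75$ planes, and the points $p_{ij}$ are distinct.
\end{enumerate}
\end{proposition}
\begin{proof}
We check the hypotheses of Lemma \ref{realise} in Steps \ref{integral} and \ref{short}.

\begin{step}\label{integral}
$M_C$ is an integral lattice, $\eta$ is characteristic, and $M_C^*/M_C$ is generated by fewer than $22-m$ elements.
\end{step}
\begin{proof}
The function $\delta(x)=x^2-x\cdot\eta$ takes even values on $M_m$. By \eqref{xI} it is even on $x_I$ for $I\in C$, and $x_I\in M_m^*$. So $\delta$ takes even values on all of $M_C$. The first two claims follow from $2\,x\cdot y=\delta(x+y)-\delta(x)-\delta(y)$.

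In case (a), the Gram matrix of $M_m$ has an entry equal to $1$, so $M_m^*/M_m$ is generated by $m<22-m$ elements. In cases (b) and (c) the discriminant is $2^8\cdot15$ and $2^6\cdot3^2$, so $8<10$ and $6<7$ generators suffice, respectively.
\end{proof}

\begin{step}\label{short}
$M_C$ has no vector of square $1$ or $2$. Its vectors with $x^2=3$ and $x\cdot\eta=1$ are $v_1,\dots,v_m$, together with the classes
\begin{equation}\label{extra}
\tfrac12(\eta-v_i-v_j-v_k+v_s+v_t),\qquad\{i,j,k,s,t\}\in C.
\end{equation}
\end{step}
\begin{proof}
Write $x=\sum a_kv_k\neq0$ and use \eqref{gram}. If $x\in M_m$, then $x^2\geq3$, with equality only for $x=\pm v_k$.

Let $x\in x_I+M_m$ with $I\neq\emptyset$. Then $a_i\notin\Z$ for $i\in I$, and also $a_0\notin\Z$ if $|I|$ is odd. At least six coefficients are therefore non-integral, and $x^2\geq3$. Equality holds only if $|I|=5$, these six coefficients are $\pm\frac12$ with sum zero, and all the others vanish. In that case $x\cdot\eta=2a_0$.
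\end{proof}

Lemma \ref{realise} now provides the cubic fourfolds. By Theorem \ref{known}\emph{iv.}, the $v_i$ are the classes of planes meeting pairwise in a point, and Step \ref{short} lists all the planes of $Z$. In cases (a) and (b) there are no further planes, so \emph{i.}\ follows from Lemma \ref{triples}\emph{ii.}

In case (c), the classes \eqref{extra} give $6\cdot10$ further planes. Among $\Pi_1,\dots,\Pi_{15}$, the plane \eqref{extra} meets exactly $\Pi_i,\Pi_j,\Pi_k$ in a line. Three edges of $K_6$ lie in at most one star, so at most one plane of $Z$ meets a given triple in lines. By Lemma \ref{triples}\emph{i.}, no three of the $\Pi_i$ have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bound}]
Combine Proposition \ref{upper} with cases (b) and (c) of Proposition \ref{existence}.
\end{proof}

\section{Cremona transformations and automorphisms}\label{sec:cremona}

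\subsection{The cohomology of the blow-up}
Consider a configuration whose points $p_{ij}$ are distinct. Let $\sigma\colon Z_m\to Z$ be obtained by blowing up $\Pi_1$ and then the strict transforms of $\Pi_2,\dots,\Pi_m$. At most two planes pass through any point, and they meet transversally. By \cite[Corollary 2.2]{Sec26}, $Z_m$ is therefore smooth and is the blow-up of the union, so the order is irrelevant.

Let $H$ be the pullback of the hyperplane class and $E_i:=\sigma^{-1}(\Pi_i)$. We call the basis $(H,E_1,\dots,E_m)$ of $\Pic(Z_m)$ the \emph{marking} defined by $\sigma$. It determines the configuration up to projective equivalence, since $\sigma$ is given by $|H|$. We endow $\Pic(Z_m)$ with the form $\langle\,,\rangle$ that has matrix $\operatorname{diag}(1,-1,\dots,-1)$ in this basis.

Let $P\subset H^4(Z_m,\Z)$ be the lattice generated by the products of two divisor classes. It does not depend on the marking.

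\begin{lemma}\label{cohomology}
There is an orthogonal decomposition $H^4(Z_m,\Z)=\sigma^*L\oplus N$, where $N$ has basis $\{HE_i\}_i\cup\{E_iE_j\}_{j<i}$, and $\sigma^*v_i=-E_i^2$. Moreover:
\begin{enumerate}[i.]
\item $P=\sigma^*M_m\oplus N\cong\Sym^2\Pic(Z_m)$, and $D^4=3\langle D,D\rangle^2$ for all $D\in\Pic(Z_m)$;
\item $A(Z)=M_m$ if and only if every integral Hodge class in $H^4(Z_m,\Z)$ lies in $P$;
\item $I$ is an even set if and only if the square of $D_I:=|I|H+\sum_{i\in I}E_i$ lies in $2H^4(Z_m,\Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $i$-th centre is the blow-up of $\Pi_i$ at $i-1$ points, and the restrictions of $H,E_1,\dots,E_{i-1}$ form a basis of its second cohomology group. The decomposition is then the usual formula for the cohomology of a blow-up. We have $c_1(\mathcal N_{\Pi_i/Z})=0$ by adjunction. Blowing up $\Pi_i$ first, the excess intersection formula gives $\sigma^*v_i=-E_i^2$.

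This describes $P$ and implies \emph{ii.} It also gives $H^4=E_i^4=3$, $H^2E_i^2=-1$ and $E_i^2E_j^2=1$. Every other quartic monomial vanishes: either it is the product of a class in $\sigma^*L$ and a class in $N$, or it involves three distinct $E_i$, whose intersection is empty. This proves \emph{i.} Finally, $D_I^2\equiv\sigma^*(2x_I)$ modulo $2$ and $\sigma^*L$ is a direct summand, whence \emph{iii.}
\end{proof}

\subsection{The transformation centred at three planes}
Let $\Pi_1,\Pi_2,\Pi_3$ be in general position; in this subsection $\{i,j,k\}=\{1,2,3\}$. The points $p_{jk}$, together with one more suitable point on each plane, give coordinates $(a_1:a_2:a_3:b_1:b_2:b_3)$ on $\pr^5$ in which
$$\Pi_i=\{a_j=a_k=b_i=0\}.$$
The span of $\Pi_j$ and $\Pi_k$ is $\{a_i=0\}$. The quadrics through the three planes define the map
$$\zeta\colon\pr^5\dashrightarrow\pr^5,\qquad a_i'=a_ja_k,\quad b_i'=a_ib_i,$$
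which restricts to an involution of the open set $\Omega:=\{a_1a_2a_3\neq0\}$.

\begin{thm}[{\cite[Theorem 4.5 and Remark 4.8]{Sec26}}]\label{secci}
The strict transform $Z'$ of $Z$ under $\zeta$ is a smooth cubic fourfold containing the planes $\Pi_i'=\{a_j'=a_k'=b_i'=0\}$. The map $\zeta$ lifts to an isomorphism $Z_3\cong Z_3'$ between the blow-ups along the three planes, under which
\begin{equation}\label{reflection}
H'=2H-E_1-E_2-E_3,\qquad E_i'=H-E_j-E_k.
\end{equation}
\end{thm}

For $m\leq8$ the next statement is part of \cite[Remark 4.8]{Sec26}. We need it for every $m$.

\begin{proposition}\label{cremona}
Let $\Pi_1,\dots,\Pi_m\subset Z$ be in general position, and let $\Pi_s'$ be the strict transform of $\Pi_s$ under $\zeta$, for $s\geq4$. Then $\Pi_1',\dots,\Pi_m'\subset Z'$ is a configuration with distinct intersection points. Moreover $Z_m\cong Z_m'$, and the markings are related by \eqref{reflection} and by $E_s'=E_s$ for $s\geq4$.
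\end{proposition}
\begin{proof}
Let $s\geq4$. By Lemma \ref{collinear}, $\Pi_s$ is spanned by $p_{1s},p_{2s},p_{3s}$. The form $a_i$ vanishes at $p_{js}$ and $p_{ks}$, but not on $\Pi_s$, because $\Pi_j,\Pi_k,\Pi_s$ span $\pr^5$. So $a_1,a_2,a_3$ are coordinates on $\Pi_s$. As $b_i$ vanishes at $p_{is}$, there is a matrix $\beta^s$ with zero diagonal such that
$$\Pi_s=\{b_i=\beta^s_{ij}a_j+\beta^s_{ik}a_k\}_{i=1,2,3},\qquad\text{hence}\qquad\Pi_s'=\{b_i'=\beta^s_{ij}a_k'+\beta^s_{ik}a_j'\}_{i=1,2,3}.$$
Thus $\Pi_s'$ is a plane. It meets $\Pi_i'$ only at the point $p_{is}'$ with $a_i'=1$, $b_j'=\beta^s_{jk}$ and $b_k'=\beta^s_{kj}$.

Let $s\neq t$ be at least $4$. By Lemma \ref{collinear} the point $p_{st}$ is not on the line through $p_{js}$ and $p_{ks}$, so $p_{st}\in\Omega$. The linear space $\Pi_s'\cap\Pi_t'$ then meets $\Omega$ in the single point $p_{st}'=\zeta(p_{st})$, and is therefore equal to this point.

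The points $p_{ij}'$, $p_{is}'$ and $p_{st}'$ have respectively zero, one and three non-zero coordinates among the $a'$. The only coincidence left to exclude is $p_{is}'=p_{it}'$. In that case $\gamma:=\beta^s-\beta^t$ has $\gamma_{jk}=\gamma_{kj}=0$. Since $\gamma$ annihilates a vector with no zero entry, its rows $j$ and $k$ vanish. Then $\Pi_s\cap\Pi_t$ contains a line, which is impossible.

Finally, $\Pi_s$ and $\Pi_s'$ have the same strict transform in $Z_3\cong Z_3'$, so the remaining blow-ups agree.
\end{proof}

Let $W_m\subset\mathrm{GL}(\Pic(Z_m))$ be the group generated by the permutations of the $E_i$ and by the reflection \eqref{reflection}. It is the Weyl group of the blow-up of $\pr^2$ at $m$ points.

\begin{definition}\label{unnodal}
A configuration is \emph{unnodal} if it is in general position, and remains so after every finite sequence of permutations and transformations as in Proposition \ref{cremona}. The resulting configurations are its \emph{Cremona transforms}; they correspond to the markings $(wH,wE_1,\dots,wE_m)$ of $Z_m$, for $w\in W_m$. An unnodal configuration is \emph{Cremona special} if $m\geq9$ and its Cremona transforms form finitely many projective equivalence classes.
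\end{definition}

\subsection{Coble's problem}

\begin{proof}[Proof of Theorem \ref{main:coble}]
Item \emph{i.}\ follows from Steps \ref{eleven} and \ref{ten}, and item \emph{ii.}\ will follow from Step \ref{torelli}.

\begin{step}\label{eleven}
No configuration of $m\geq11$ planes is unnodal.
\end{step}
\begin{proof}
A part of an unnodal configuration is unnodal, so we may assume $m=11$. By Proposition \ref{code} there is a non-empty even set $I$, and its weight is $8$ or $9$.

Apply the transformation centred at $J=\{1,2,3\}$, and set $n:=|I\cap J|$. Modulo $2$, formula \eqref{reflection} gives
$$D_I\equiv nH'+(|I|+n)(E_1'+E_2'+E_3')+\sum_{i\in I}E_i'.$$
If $|I\setminus J|$ is odd, the right-hand side is the class $D_{I+J}$ of the new marking. By Lemma \ref{cohomology}\emph{iii.}, $I+J$ is then an even set of the transformed configuration. After a permutation, the same holds for every triple $J$.

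If $|I|=9$, choose $J$ with $|I\cap J|=2$: we obtain an even set of weight $8$. If $|I|=8$, choose $J\subset I$: we obtain an even set of weight $5$. By Proposition \ref{code}\emph{iii.}, general position is lost after at most two transformations.
\end{proof}

\begin{step}\label{ten}
A configuration with $3\leq m\leq10$ and $A(Z)=M_m$ is unnodal.
\end{step}
\begin{proof}
Such configurations exist and are in general position by Proposition \ref{existence}. By Proposition \ref{cremona} and Lemma \ref{cohomology}\emph{ii.}, the condition $A(Z)=M_m$ is inherited by the transformed configuration. We conclude by induction on the number of transformations.
\end{proof}

Let now the configuration be unnodal. By Lemma \ref{cohomology}\emph{i.}, $W_m$ acts by isometries on $P\cong\Sym^2\Pic(Z_m)$, and hence on the finite group $P^*/P$.

\begin{step}\label{torelli}
If $w\in W_m$ acts trivially on $P^*/P$, then $w=g^*$ for some $g\in\Aut(Z_m)$.
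\end{step}
\begin{proof}
The isometry that acts as $w$ on $P$ and as the identity on $P^\perp$ extends to an isometry $\psi$ of $H^4(Z_m,\Z)$. It is a Hodge isometry, since $P$ consists of Hodge classes.

Let $\sigma_w\colon Z_m\to Z^w$ be the blow-up with marking $(wH,wE_1,\dots,wE_m)$, and let $N^w$ be the corresponding summand in Lemma \ref{cohomology}. We have $\psi(N)=N^w$. Passing to orthogonal complements, $\psi$ induces a Hodge isometry $H^4(Z,\Z)\to H^4(Z^w,\Z)$. It sends $H^2$ to $(wH)^2$ and $E_i^2$ to $(wE_i)^2$, so it preserves $\eta$ and the classes of the planes. By Theorem \ref{known}\emph{ii.}\ and \emph{iv.}, it comes from an isomorphism $Z^w\to Z$ matching the planes in order. Its lift to the blow-ups is the required automorphism.
\end{proof}

The elements in Step \ref{torelli} form a subgroup of finite index of $W_m$. Two markings that differ by an automorphism of $Z_m$ define projectively equivalent configurations, and \emph{ii.}\ follows.
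\end{proof}

For the last proof we recall some facts on $W_{10}$; see \cite[Chapter II]{CD89}. Let $K=-3H+\sum E_i$ be the canonical class of $Z_{10}$. Then $W_{10}$ is the group of all isometries of $\langle\,,\rangle$ that fix $K$ and preserve the positive cone. Its action on $K^\perp/2K^\perp$ defines a surjection onto $\mathrm O^+_{10}(\F_2)$, which has order $2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$.

\begin{proof}[Proof of Theorem \ref{main:aut}]
Take a very general configuration in case (a) of Proposition \ref{existence}, with $m=10$. It is unnodal by Step \ref{ten}. The lattice $P$ is primitive, and by Lemma \ref{realise} the only Hodge isometries of $P^\perp=\sigma^*M_{10}^\perp$ are $\pm1$.

Since $N$ is unimodular, $P^*/P\cong M_{10}^*/M_{10}$ has order $2^{10}\cdot13$. By \eqref{gram}, its $2$-part consists of the half-sums of an even number of the classes $v_0,\dots,v_{10}$. The map $D\mapsto\frac12D^2$ identifies it equivariantly with $K^\perp/2K^\perp$. The $13$-part is generated by $\frac1{13}\sum v_k$, which is fixed by the permutations. All the generating reflections of $W_{10}$ are conjugate to a transposition, so $W_{10}$ acts trivially on this part. Hence the kernel of the action on $P^*/P$ is $W_{10}(2)$, and it is induced by automorphisms by Step \ref{torelli}.

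Conversely, let $g\in\Aut(Z_{10})$. By Lemma \ref{cohomology}\emph{i.}, $g^*$ preserves $\langle\,,\rangle$ up to sign, and the sign is positive because the signature is $(1,10)$. The same lemma shows that the ample cone lies in the positive cone containing $H$. As $g^*$ also fixes $K$, we get $g^*\in W_{10}$. Now $g$ acts as $\pm1$ on $P^\perp$, hence by the same sign on $P^*/P$. The $13$-part forces this sign to be $+1$, so $g^*\in W_{10}(2)$. If $g$ acts trivially on $\Pic(Z_{10})$, it descends to an automorphism of $Z$ acting trivially on $L$, and it is the identity by Theorem \ref{known}\emph{ii.} Thus $\Aut(Z_{10})\cong W_{10}(2)$.

Each cubic $Z^w$ contains exactly ten planes, so any isomorphism $Z^w\cong Z^{w'}$ matches them up to order. The isomorphism classes therefore correspond to the double cosets $W_{10}(2)\backslash W_{10}/\mathfrak S_{10}$. Since $\mathfrak S_{10}$ acts faithfully on $K^\perp/2K^\perp$, their number is $|\mathrm O^+_{10}(\F_2)|/10!=2^{13}\cdot3\cdot17\cdot31$.
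\end{proof}

\section{Invariants and summary table}\label{final}

Table \ref{table} describes the very general members of the three extremal families of Proposition \ref{existence}. Each row has the largest possible $m$ for the property in the last column. For comparison, the largest $m$ for which $Z_m$ can be Fano is $8$ \cite{Cas25,Sec26}.

\begin{table}[h]\caption{\small The extremal configurations.}\label{table}
\begin{tabular}{||c|c|c|c|c|c|l||}
\hline\hline
\rule{0pt}{2.5ex}$m$ & moduli & $\dim C$ & weights & $\operatorname{disc}A(Z)$ & planes in $Z$ & property\\
\hline\hline
\rule{0pt}{2.5ex}$10$ & $10$ & $0$ & -- & $2^{10}\cdot13$ & $10$ & unnodal\\
\hline
\rule{0pt}{2.5ex}$12$ & $8$ & $2$ & $8$ & $2^8\cdot15$ & $12$ & in general position\\
\hline
\rule{0pt}{2.5ex}$15$ & $5$ & $5$ & $5,8,9$ & $2^6\cdot3^2$ & $75$ & no condition\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
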